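\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Nm}{\operatorname{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainth}{Theorem}
\newtheorem{maincoro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

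\numberwithin{equation}{section}

\begin{document}

\title[Vanishing entropy and good reduction]
{Vanishing entropy and good reduction of plane polynomial automorphisms
in non-archimedean dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a polynomial automorphism of the affine plane of dynamical degree
$d>1$ over a complete and algebraically closed non-archimedean field, of
arbitrary characteristic and residue characteristic. We show that the
topological entropy of $f$ on its Berkovich filled Julia set vanishes if and
only if this set is connected, and if and only if $f$ or $f^{-1}$ has a
potentially good reduction. For the proof, we establish that the equilibrium
measure of $f$ is Bernoulli, by means of an inequality between resultants and
a martingale coupling. When the residue characteristic does not divide $d$,
we also show that the entropy is either $0$ or at least $\log 2$.
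\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is a complete and algebraically closed non-archimedean field
whose absolute value $|\cdot|$ is not trivial. We write $\cO$ for its
valuation ring and $k$ for its residue field, and a tilde indicates reduction
from $\cO$ to $k$. Nothing is assumed about the characteristics of $K$ and
$k$. The \emph{Berkovich affine space} $\sA^q$ consists of the multiplicative
seminorms $Q\mapsto|Q(\xi)|$ on the polynomial ring in $q$ variables over $K$
which extend $|\cdot|$, and has the weakest topology for which every $|Q|$ is
continuous \cite{Berkovich}. The unit bidisk
$\sB:=\{|x|\le1,\ |y|\le 1\}$ in $\sA^2$ is compact.

A \emph{H\'enon map} is an automorphism
\begin{gather*}
 h(x,y)=(y,\,p(y)-ax),\qquad a\in K^*,\quad p\in K[y],\quad \deg p\ge 2,
\end{gather*}
and a \emph{H\'enon composition} of length $m\ge1$ is a product
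$h_m\circ\cdots\circ h_1$ of H\'enon maps. By Friedland--Milnor \cite{FM},
whose argument rests on the Jung--van der Kulk theorem and applies over $K$,
every polynomial automorphism $f$ of $\bA^2_K$ with \emph{dynamical degree}
\begin{gather*}
 d:=\lim_{n\to\infty}(\deg f^n)^{1/n}>1
\end{gather*}
is conjugate to a H\'enon composition of degree $d$. Here and below,
conjugacy is by a polynomial automorphism. The \emph{filled Julia set}
$\sK_f$ of such an $f$ is the set of points of $\sA^2$ whose two-sided orbit is
bounded. It is compact, and we set
\begin{gather*}
 \htop(f):=\htop(f|\sK_f),
\end{gather*}
the entropy being defined by open covers. The set $\sK_f$ carries the
$f$-invariant \emph{equilibrium measure} $\mu_f$, which is the Monge--Amp\`ere
measure of the Green function of $f$ (see Kawaguchi \cite{Kawaguchi}, Lee
\cite{Lee}, and Irokawa \cite{Irokawa}; we give a direct construction in
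Subsection \ref{sec:construction}).

Over $\bC$, the entropy is always $\log d$ (Smillie \cite{Smillie}). Over $K$
it is at most $\log d$, by Favre--Truong--Xie \cite[Theorem A]{FTX}, but it
can vanish, and the problem is to decide when it does. In dimension one this
was solved by Favre--Rivera-Letelier \cite{FR}: a rational function of degree
$>1$ has zero entropy if and only if it has a potentially good reduction. In
every dimension, Favre--Truong--Xie \cite[Theorems B and D]{FTX} proved that
endomorphisms of projective varieties having a good reduction, and analytic
self-maps of affinoids, have zero entropy. They asked whether zero entropy
conversely forces a good reduction, and conjectured this for polarized
endomorphisms \cite[Conjecture 1]{FTX}. For H\'enon maps, the closest earlier
work is that of Allen--DeMark--Petsche \cite{ADP}. They described the
dynamics of a \emph{quadratic} H\'enon map on the classical points over a
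locally compact field of \emph{odd} residue characteristic, and proposed the
Berkovich setting and residue characteristic $2$ for further study.

In this paper we solve the zero entropy problem for all plane polynomial
automorphisms of dynamical degree $>1$, over every $K$. These maps are not
polarized endomorphisms, so our results concern the counterpart of
\cite[Conjecture 1]{FTX} for them, and not that conjecture itself.

\subsection{A criterion for the vanishing of the entropy}
The homogeneous part of top degree of a H\'enon composition of degree $d$ is
$(0,cy^d)$ for some $c\in K^*$.

\begin{definition}\label{def:good}
A H\'enon composition $g$ has a \emph{good reduction} if $g\in\cO[x,y]^2$ and
$\deg\tilde g=\deg g$, the latter meaning $|c|=1$. An automorphism has a
\emph{potentially good reduction} if it is conjugate to such a $g$.
\end{definition}

In contrast with the notion in \cite{Kawaguchi}, no condition is imposed on
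$g^{-1}$, and $\tilde g$ may fail to be dominant. Our main result is the
following, where $\Jac f\in K^*$ is the Jacobian determinant of $f$.

\begin{mainth}\label{th:criterion}
Let $f$ be a polynomial automorphism of $\bA^2_K$ of dynamical degree $d>1$.
Then the following are equivalent.
\begin{enumerate}
 \item[(i)] $\htop(f)=0$.
 \item[(ii)] The measure-theoretic entropy $h_{\mu_f}(f)$ is $0$.
 \item[(iii)] $\mu_f$ has an atom.
 \item[(iv)] $\sK_f$ is connected.
 \item[(v)] $f$ or $f^{-1}$ has a potentially good reduction.
\end{enumerate}
When they hold, $\mu_f$ is a Dirac measure, and in {\rm (v)} one can take $f$
if $|\Jac f|\le 1$ and $f^{-1}$ if $|\Jac f|\ge 1$.
\end{mainth}

The alternative in (v) cannot be removed. For $0<|a|<1$, the inverse of
$(y,y^2-ax)$ has zero entropy, while its Jacobian prevents any conjugate of it
from having coefficients in $\cO$. When the Jacobian is a unit, the criterion
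is symmetric in $f$ and $f^{-1}$.

\begin{maincoro}\label{th:unit}
Let $f$ be as in Theorem $\ref{th:criterion}$ and suppose that $|\Jac f|=1$.
Then $\htop(f)=0$ if and only if $\sK_f$ is the image of $\sB$ under a
polynomial automorphism.
\end{maincoro}

\subsection{The Bernoulli property of $\mu_f$}
Over $\bC$, the equilibrium measure is Bernoulli by Bedford--Lyubich--Smillie
\cite{BLS}, whose proof uses Pesin theory. Over $K$, Theorem
\ref{th:criterion} shows that $\mu_f$ may be a Dirac measure, and we argue
without any hyperbolicity. Since $\sK_f$ need not be metrizable, we formulate
the result in terms of finite partitions.

\begin{mainth}\label{th:bernoulli}
Let $f$ be a polynomial automorphism of $\bA^2_K$ of dynamical degree $d>1$.
Then for every finite Borel partition of $\sK_f$, the factor of
$(\sK_f,f,\mu_f)$ which it generates is isomorphic to a $($possibly
trivial$)$ Bernoulli shift. In particular $\mu_f$ is mixing, and
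$h_{\mu_f}(f)>0$ unless $\mu_f$ is a Dirac measure.
\end{mainth}

This is the source of entropy in Theorem \ref{th:criterion}. To prove it, we
cut a long orbit into pieces and show that making the pieces independent can
only increase the mean of a convex increasing observable (Proposition
\ref{th:cut}). Comparing the diagonal with a product by means of
plurisubharmonic test functions is an idea that appears, over $\bC$, in
Dinh's proof \cite{Dinh} of exponential mixing.

\subsection{A gap for the entropy}
A good reduction of a H\'enon composition need not be visible in its factors.

\begin{example}\label{ex:wild}
Let $K$ have characteristic $2$ and let $0<|\epsilon|<1$. For
$h_1=(y,\epsilon y^2+y+\epsilon^3x)$ and
$h_2=(y,\epsilon^{-3}(\epsilon y^2+y+x))$, we have
\begin{gather*}
 h_2\circ h_1=(\epsilon y^2+y+\epsilon^3x,\ y^4+x+\epsilon^4x^2).
\end{gather*}
So this composition of length two has a good reduction, and reduces to the
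single H\'enon map $(y,y^4+x)$, although neither $h_1$ nor $h_2$ has a good
reduction.
\end{example}

If the residue characteristic does not divide $d$, one can work factor by
factor, and the conclusion is stronger.

\begin{mainth}\label{th:gap}
Let $f$ be a H\'enon composition of length $m$ and degree $d$, and suppose
that $m=1$ or that $d\neq 0$ in $k$. Then exactly one of the following holds.
\begin{enumerate}
 \item[(A)] $f$ or $f^{-1}$ is conjugate to a H\'enon composition each of
 whose factors has a good reduction.
 \item[(B)] The full two-sided shift on two symbols is a topological factor
 of $f|\sK_f$.
\end{enumerate}
In particular, either $\htop(f)=0$ or $\htop(f)\ge\log 2$.
\end{mainth}

We do not know whether this gap persists when $m>1$ and $d=0$ in $k$; in that
case we prove only the positivity contained in Theorem \ref{th:criterion}.
For a single H\'enon map, the criterion is explicit in all residue
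characteristics. Note that every H\'enon map is conjugate to one as below.

\begin{maincoro}\label{th:single}
Let $f=(y,p(y)-ax)$, where $p$ is monic of degree $d\ge 2$ and $p(0)=0$. If
every root $\gamma$ of $p$ satisfies $|\gamma|^{d-1}\le\max\{1,|a|\}$, then
$\htop(f)=0$. Otherwise $\htop(f)\ge\log 2$.

In particular, the entropy of $(A+By-x^2,x)$, $B\neq0$, equals $\log 2$ if
$|4A|>\max\{1,|B|^2\}$, and equals $0$ otherwise.
\end{maincoro}

Thus the constant $\log 2$ is sharp. In odd residue characteristic, the last
inequality defines the horseshoe region of \cite{ADP}.

\subsection{Organization of the paper}
Section \ref{sec:background} contains background on preimages of the Gauss
point, on the recurrence attached to a H\'enon composition, and on two
results from probability theory. In Section \ref{sec:cut} we prove the
resultant inequality and construct $\mu_f$. Theorems \ref{th:criterion},
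\ref{th:bernoulli}, and \ref{th:gap} are proved in Sections
\ref{sec:criterion}, \ref{sec:bernoulli}, and \ref{sec:gap}. Section
\ref{sec:criterion} uses Theorem \ref{th:bernoulli}, whose proof depends only
on Sections \ref{sec:background} and \ref{sec:cut}.

\section{Background}\label{sec:background}

\subsection{Preimages of the Gauss point}\label{sec:gauss}
The finite maps that we need all come from the following elementary fact.

\begin{lemma}\label{th:free}
Let $A$ be a commutative ring, and let $F_1,\ldots,F_q\in A[Z_1,\ldots,Z_q]$
be such that $F_n-Z_n^{e_n}$ has total degree $<e_n$, where $e_n\ge1$. Then
the $F_n$ are algebraically independent over $A$, and $A[Z_1,\ldots,Z_q]$ is
free of rank $\prod_ne_n$ over $A[F_1,\ldots,F_q]$.
\end{lemma}

\begin{proof}
The leading forms of the products $\prod_nF_n^{l_n}Z_n^{i_n}$, where
$l_n\ge0$ and $0\le i_n<e_n$, run through all monomials exactly once. Hence
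these products form an $A$-basis.
\end{proof}

Let $R$ be a polynomial ring in $q$ variables over $K$, and let
$T=(T_1,\ldots,T_q)\in R^q$ be such that $R$ is free of finite rank $D$ over
the polynomial ring $K[T]$. Let $\Nm_T:R\to K[T]$ be the norm (that is, the
resultant eliminating the variables of $R$), and let $\|\cdot\|$ be the Gauss
norm on $K[T]$. The set $\Sigma_T$ of points of $\sA^q$ restricting to
$\|\cdot\|$ on $K[T]$ is the finite set of extensions of the Gauss absolute
value of $K(T)$ to the fraction field of $R$. They all have value group
$|K^*|$, which is divisible. Let $D_\xi$ be the residue degree of
$\xi\in\Sigma_T$ over $k(\tilde T)$. The stability theorem of
Grauert--Remmert (\cite[\S5.3.2]{BGR}, \cite[Theorem 1.1]{Kuhlmann}) says that
finite extensions of $K(T)$ have no defect. So $D_\xi$ is the local degree at
$\xi$, $\sum_\xi D_\xi=D$, and
\begin{gather*}
 \nu_T:=\frac1D\sum_{\xi\in\Sigma_T}D_\xi\cdot\delta_\xi
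\end{gather*}
is a probability measure. Equivalently, take a complete algebraically closed
extension $\Omega$ of $K$ and $t\in\Omega^q$ whose coordinates are integral
with reductions algebraically independent over $k$. Then $\nu_T$ is the image
in $\sA^q$ of the uniform measure on the $D$ points of the \emph{generic
fiber} $T^{-1}(t)\subset\Omega^q$, counted with multiplicities.

\begin{lemma}\label{th:gauss}
{\rm (i)} For every $Q\in R$,
$\int\log|Q|\,\rd\nu_T=D^{-1}\log\|\Nm_T(Q)\|$.

{\rm (ii)} If $|Q|<1$ on $\Sigma_T$, then $|Q|<1$ on $\{\max_i|T_i|\le1\}$.

{\rm (iii)} If $R$ is a tensor product of polynomial rings and $T$ is the
concatenation of tuples $T^{(l)}$ as above in the factors, then the image of
$\nu_T$ in the product of the Berkovich spaces of the factors is
$\bigotimes_l\nu_{T^{(l)}}$.

{\rm (iv)} If $T_i'=P_i(T_i)$ for monic non-constant $P_i\in\cO[z]$, then
$\nu_{T'}=\nu_T$.

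{\rm (v)} If $R$ is also free of rank $D$ over $K[T']$ and $|T_i-T_i'|<1$ on
$\Sigma_T$ for every $i$, then $\nu_{T'}=\nu_T$.
\end{lemma}

\begin{proof}
The Gauss norm of an element of $K[T]$ is its absolute value at $t$. At $t$,
the roots of the characteristic polynomial of $Q$ over $K[T]$ are the values
of $Q$ on the generic fiber. This gives (i). In (ii), it shows that all
non-leading coefficients of that polynomial have Gauss norm $<1$, and we
conclude by the Cayley--Hamilton theorem. In (iii), the generic fiber of $T$
is the product of generic fibers of the $T^{(l)}$.

In (iv) and (v) we have $\Sigma_T\subset\Sigma_{T'}$. On passing from $T$ to
$T'$, both $D$ and $D_\xi$ are multiplied by $\prod_i\deg P_i$ in (iv), and
both are unchanged in (v). Hence $\nu_{T'}\ge\nu_T$, and both have mass $1$.
\end{proof}

\subsection{The recurrence attached to a H\'enon composition}
\label{sec:recurrence}
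Let $f=h_m\circ\cdots\circ h_1$, extend the sequence $(h_n)$ to $n\in\bZ$ with
period $m$, and set $d_n:=\deg h_n$, so that $d=d_1\cdots d_m$. As in
\cite{FM}, define $z_n\in K[x,y]$ for $n\in\bZ$ by $(z_0,z_1)=(x,y)$ and
$(z_n,z_{n+1})=h_n(z_{n-1},z_n)$. Each pair $(z_n,z_{n+1})$ is a coordinate
system, $z_n\circ f=z_{n+m}$, and
\begin{gather}
 P_n(z_n)=a_nz_{n-1}+b_nz_{n+1},\label{eq:recurrence}
\end{gather}
where $P_n$ is monic of degree $d_n$ and $a_n,b_n\in K^*$, all $m$-periodic in
$n$. Conversely, any such data define a H\'enon composition. A shift of the
indices, or an $m$-periodic affine substitution in the individual $z_n$,
replaces $f$ with a conjugate. Reversing the indices replaces $f$ with a
conjugate of $f^{-1}$.

By Lemma \ref{th:free}, \eqref{eq:recurrence} has an $m$-periodic solution in
$K$. Translating by it, and then rescaling all $z_n$ by one constant, we can
arrange that
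\begin{gather}
 P_n\in\cO[z],\qquad P_n(0)=0,\qquad |a_n|<1,\quad |b_n|<1
 \qquad\text{for every }n.\label{eq:normal}
\end{gather}
\emph{Unless otherwise stated, $f$ is from now on a H\'enon composition
satisfying \eqref{eq:normal}.} Then for $r<n<s$,
\begin{gather}
 |z_n|\le\max\{1,|z_r|,|z_s|\}^{1/2}\quad\text{on }\sA^2.\label{eq:maximum}
\end{gather}
Indeed, if $M:=\max_{r<n<s}|z_n|>1$ at some point, then \eqref{eq:recurrence}
at an index attaining $M$ gives $M^2\le\max\{M,|z_r|,|z_s|\}$. This argument
needs only that $P_n$, $a_n$, $b_n$ are integral. It follows that the compact
sets $\sB_N:=\{|z_{-N}|\le1,\ |z_N|\le1\}\subset\sB$, $N\ge1$, decrease, and
that
\begin{gather}
 \sK_f=\{|z_n|\le1\text{ for every }n\in\bZ\}=\bigcap_{N\ge1}\sB_N.
 \label{eq:filled}
\end{gather}

For an interval $I=[r,s]$ in $\bZ$ with $r<s$, introduce indeterminates $Z_n$,
$n\in I$, and set
\begin{gather*}
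 E_n:=P_n(Z_n)-a_nZ_{n-1}-b_nZ_{n+1}\qquad(r<n<s).
\end{gather*}
Then $Z_n\mapsto z_n$ induces an isomorphism
\begin{gather}
 K[Z_r,\ldots,Z_s]/(E_{r+1},\ldots,E_{s-1})\cong K[x,y].\label{eq:block}
\end{gather}
By Lemma \ref{th:free}, $K[x,y]$ is therefore free of rank
$D_I:=\prod_{r<n<s}d_n$ over $K[z_r,z_s]$. We set
\begin{gather*}
 \mu_I:=\nu_{(z_r,z_s)}.
\end{gather*}
We have $f_*\mu_I=\mu_{I-m}$, and by \eqref{eq:maximum}, $|z_n|\le1$ on the
support of $\mu_I$ for every $n\in I$.

\subsection{Couplings and almost block independence}
We call a function on $\bR^N$ \emph{increasing} if it is non-decreasing in
each variable.

\begin{theorem}[{Strassen \cite{Strassen}; see \cite[Theorem 7.A.2]{SS}}]
\label{th:strassen}
Let $X,Y$ be bounded random vectors in $\bR^N$ such that
$\bE F(X)\le\bE F(Y)$ for every convex increasing $F:\bR^N\to\bR$. Then $X$
and $Y$ admit a coupling in which $\bE[Y\mid X]\ge X$ in each coordinate.
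\end{theorem}

For two probability measures on the words of length $n$ in a finite alphabet,
their $\bar d$-distance is the minimum, over all couplings, of the expected
proportion of places at which the two words differ. A stationary process
$(\alpha_j)_{j\in\bZ}$ with a finite alphabet is \emph{almost block
independent} if for every $\varepsilon>0$, every sufficiently large $L$, and
every $q\ge1$, the law of $(\alpha_0,\ldots,\alpha_{qL-1})$ is within
$\bar d$-distance $\varepsilon$ of the $q$-fold product of the law of
$(\alpha_0,\ldots,\alpha_{L-1})$.

\begin{theorem}[{Shields \cite{Shields}, \cite[\S IV.1]{ShieldsBook}, and
Ornstein \cite{Ornstein}}]\label{th:shields}
An ergodic and almost block independent process is a factor of an i.i.d.\
process, and hence is isomorphic to a Bernoulli shift.
\end{theorem}

\section{A resultant inequality and the equilibrium measure}\label{sec:cut}

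\subsection{Cutting an orbit into independent pieces}

\begin{proposition}\label{th:cut}
Let an interval $I=[r,s]$ be partitioned into intervals $I_1,\ldots,I_q$, each
having at least two elements. Let $Q_1,\ldots,Q_N\in K[x,y]\setminus\{0\}$ and
$l_1,\ldots,l_N\in\{1,\ldots,q\}$. Then for every convex increasing
$F:\bR^N\to\bR$,
\begin{multline*}
 \int F\bigl(|Q_1(\xi)|,\ldots,|Q_N(\xi)|\bigr)\,\rd\mu_I(\xi)\\
 \le\int F\bigl(|Q_1(\xi_{l_1})|,\ldots,|Q_N(\xi_{l_N})|\bigr)\,
 \rd\mu_{I_1}(\xi_1)\cdots\rd\mu_{I_q}(\xi_q).
\end{multline*}
\end{proposition}

\begin{proof}
Let $J$ be the set of end points of $I_1,\ldots,I_q$ other than $r$ and $s$,
and set
\begin{gather*}
 R:=K[Z_r,\ldots,Z_s]/(E_n:r<n<s,\ n\notin J).
\end{gather*}
By \eqref{eq:block} applied to each $I_l$, we have
$R\cong K[x,y]^{\otimes q}$. The quotient map
$R\to R/(E_j:j\in J)\cong K[x,y]$ is the identity on each tensor factor, so
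it is the restriction $\iota^*$ by the diagonal embedding
$\iota:\sA^2\to\sA^{2q}$.

{\bfseries (a)} Consider the three tuples
\begin{gather*}
 T:=(Z_r,Z_s,(Z_j)_{j\in J}),\qquad
 T':=(Z_r,Z_s,(P_j(Z_j))_{j\in J}),\\
 T'':=(Z_r,Z_s,(E_j)_{j\in J})
\end{gather*}
in $R$. By Lemma \ref{th:free}, $R$ is free over each of $K[T]$, $K[T']$, and
$K[T'']$, of rank $D_I$ over the last two. By \eqref{eq:maximum} in each
factor, every $Z_n$ has absolute value $\le1$ on $\Sigma_T$. Hence
$|E_j-P_j(Z_j)|<1$ on $\Sigma_T$ by \eqref{eq:normal}, and Lemma
\ref{th:gauss}(iv) and (v) yield
\begin{gather*}
 \nu:=\nu_T=\nu_{T'}=\nu_{T''}.
\end{gather*}
By Lemma \ref{th:gauss}(iii), the image of $\nu$ in $(\sA^2)^q$ is
$\mu_{I_1}\otimes\cdots\otimes\mu_{I_q}$.

For $Q\in R$, the polynomial $\Nm_{(z_r,z_s)}(\iota^*Q)$ is obtained from
$\Nm_{T''}(Q)$ by setting the variables $E_j$, $j\in J$, equal to $0$. This
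does not increase the Gauss norm. So Lemma \ref{th:gauss}(i) gives
\begin{gather}
 \int\log|Q|\,\rd(\iota_*\mu_I)\le\int\log|Q|\,\rd\nu.\label{eq:logcut}
\end{gather}

{\bfseries (b)} Let $S$ be the union of the supports of $\iota_*\mu_I$ and
$\nu$, a finite set. Let $\cC$ be the closure in $\bR^S$ of the set of
functions $e^{-1}\log|Q|$, where $e$ is a positive integer and $Q\in R$ has
no zero on $S$. By \eqref{eq:logcut},
$\int\phi\,\rd(\iota_*\mu_I)\le\int\phi\,\rd\nu$ for every $\phi\in\cC$.

The set $\cC$ is a convex cone, and it contains the constants since
$\log|K^*|$ is dense in $\bR$. It is also closed under taking maxima. Indeed,
given $Q,Q'$, at each point of $S$ the equality
$|Q+\gamma Q'|=\max\{|Q|,|Q'|\}$ holds for all units $\gamma\in\cO$ outside
at most one residue class, and $k$ is infinite.

The function $\Phi(t_1,\ldots,t_N):=F(\exp t_1,\ldots,\exp t_N)$ is convex and
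increasing. On any finite subset of $\bR^N$, it thus agrees with the maximum
of finitely many affine functions having non-negative slopes. Hence
$\Phi(\phi_1,\ldots,\phi_N)\in\cC$ whenever $\phi_1,\ldots,\phi_N\in\cC$.
Finally, regard $Q_i$ as an element of the $l_i$-th tensor factor of $R$. It
has no zero on $S$, because the points in the supports of $\mu_I$ and
$\mu_{I_l}$ are norms on $K[x,y]$. Taking $\phi_i=\log|Q_i|$ completes the
proof.
\end{proof}

\subsection{A construction of $\mu_f$}\label{sec:construction}
With three intervals, Proposition \ref{th:cut} gives
\begin{gather*}
 \int|Q|\,\rd\mu_{[r',s']}\le\int|Q|\,\rd\mu_{[r,s]}
 \qquad\text{if }r'\le r-2\text{ and }s'\ge s+2.
\end{gather*}
So as $r\to-\infty$ and $s\to+\infty$, the integral $\int|Q|\,\rd\mu_{[r,s]}$
converges to its infimum. The linear span of the functions $|Q|$ is an algebra
which contains the constants and separates the points of $\sB$, and is thus
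dense in $C(\sB)$. Hence the weak limit
\begin{gather}
 \mu_f:=\lim_{r\to-\infty,\ s\to+\infty}\mu_{[r,s]}\label{eq:limit}
\end{gather}
exists. It is an $f$-invariant Radon probability measure, is supported on
$\sK_f$ by \eqref{eq:filled}, and satisfies
\begin{gather}
 \int|Q|\,\rd\mu_f\le\int|Q|\,\rd\mu_I
 \quad\text{for every }I\text{ and every }Q\in K[x,y].\label{eq:monotone}
\end{gather}

\begin{remark}
This is the usual equilibrium measure. The map $(z_{-nm},z_{nm+1})$ extends to
an endomorphism of $\bP^2$ of algebraic degree $d^n$. Hence, also by
\eqref{eq:maximum}, $\mu_{[-nm,nm+1]}$ is the Monge--Amp\`ere measure in the
sense of Chambert-Loir \cite{CL} of the metric on $\mathcal{O}_{\bP^2}(1)$
given by $d^{-n}\log\max\{1,|f^n|,|f^{-n}|\}$, where $|\cdot|$ is the maximum
of the absolute values of the two coordinates. These metrics converge
uniformly to the one given by the Green function \cite{Kawaguchi,Lee}. Only
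the description \eqref{eq:limit} is used below.
\end{remark}

\subsection{Two consequences for $\sK_f$}

\begin{lemma}\label{th:clopen}
Every non-empty open and closed subset of $\sK_f$ has positive
$\mu_f$-measure.
\end{lemma}

\begin{proof}
Suppose that $\sK_f$ is the disjoint union of compact sets $C$ and $C'$, where
$\mu_f(C)=1$ and $C'\neq\emptyset$. Take disjoint open sets $U\supset C$ and
$U'\supset C'$ in $\sA^2$. By \eqref{eq:filled}, $\sB_N\subset U\cup U'$ for
some $N$. Now $\sB_N$ is a Weierstrass domain in $\sB$, so $K[x,y]$ is dense
in its affinoid algebra, and the open and closed subset $\sB_N\cap U$ is
defined by an idempotent of that algebra \cite[\S7.4]{Berkovich}. Hence there
is $Q\in K[x,y]$ such that
\begin{gather*}
 |Q-1|<1\text{ on }\sB_N\cap U\quad\text{and}\quad
 |Q|<1\text{ on }\sB_N\cap U'.
\end{gather*}
By \eqref{eq:monotone}, $\int|Q|\,\rd\mu_{[-N,N]}\ge\int|Q|\,\rd\mu_f=1$, so
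the support of $\mu_{[-N,N]}$ lies in $U$. By Lemma \ref{th:gauss}(ii), we
then have $|Q-1|<1$ on all of $\sB_N$. This is false on $C'$.
\end{proof}

For each $n$, write $z_{n+m}$ as a polynomial in $(z_{n-1},z_n)$. Its part of
top degree is $c_nz_n^d$, where $c_n\in K^*$ is $m$-periodic in $n$.

\begin{lemma}\label{th:radius}
For every $n\in\bZ$, $\max_{\sK_f}|z_n|\ge|c_n|^{-1/(d-1)}$.
\end{lemma}

\begin{proof}
Take $r<n$ and $s=n+qm$ with $q\ge1$. On the line $\{z_r=0\}$ with coordinate
$w=z_{r+1}$, the $z_j$ for $j>r$ are polynomials in $w$ of strictly increasing
degrees. If $z_n$ has degree $e$ and leading coefficient $\lambda$ there, then
$z_s$ has degree $D=ed^q=D_{[r,s]}$ and leading coefficient
\begin{gather*}
 \Lambda=c_n^{(d^q-1)/(d-1)}\lambda^{d^q}.
\end{gather*}
Setting $z_r=0$ in $\Nm_{(z_r,z_s)}(z_n)$ gives the norm of $z_n$ from $K[w]$
to $K[z_s]$. This is a polynomial in $z_s$ of degree $e$ whose leading
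coefficient is $\pm\lambda^D\Lambda^{-e}=\pm c_n^{-e(d^q-1)/(d-1)}$. By
Jensen's inequality and Lemma \ref{th:gauss}(i),
\begin{gather*}
 \int|z_n|\,\rd\mu_{[r,s]}\ge\|\Nm_{(z_r,z_s)}(z_n)\|^{1/D}
 \ge|c_n|^{-(1-d^{-q})/(d-1)}.
\end{gather*}
Now let $r\to-\infty$ and $q\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th:criterion}}\label{sec:criterion}

All five conditions are invariant under conjugation. We will use the following
observation twice.
\begin{equation}\label{eq:inverse}
 \parbox{0.82\textwidth}{\itshape If a polynomial automorphism has integral
 coefficients and its Jacobian is a unit, then its inverse has integral
 coefficients.}
\end{equation}
Indeed, after an integral translation it fixes the origin and its linear part
is invertible over the valuation ring, so its formal inverse is integral.

\subsection{Proof of (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)}
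The variational principle, which is valid for Radon measures on compact
Hausdorff spaces (see \cite[\S1.2]{FTX}), gives
$h_{\mu_f}(f)\le\htop(f)$. So (i) implies (ii). By Theorem
\ref{th:bernoulli}, (ii) implies that $\mu_f$ is a Dirac measure, and hence
(iii). An atom $\xi$ of an invariant probability measure is periodic, so
mixing yields $\mu_f(\{\xi\})=\mu_f(\{\xi\})^2$. Thus (iii) implies that
$\mu_f$ is a Dirac measure, and then (iv) follows from Lemma \ref{th:clopen}.

\subsection{Proof of (iv)$\Rightarrow$(v)}
Suppose that $\sK_f$ is connected. Since $\sK_{f^{-1}}=\sK_f$, it suffices to
show that $f$ has a potentially good reduction when $|\Jac f|\le1$.

{\bfseries (a)} Set $r_j:=\max_{\sK_f}|z_j|$. This is $m$-periodic in $j$, and
positive by Lemma \ref{th:radius}. The origin is a fixed point of $f$, so
$z_j(\sK_f)$ is a connected subset of $\sA^1$ which contains $0$ and is not
contained in the open disk $\{|z|<r_j\}$. It therefore contains the unique
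boundary point of this disk. In other words, for every $j$ there is
$\xi_j\in\sK_f$ such that
\begin{gather}
 \Bigl|\Bigl(\sum_i\gamma_iz_j^i\Bigr)(\xi_j)\Bigr|=\max_i|\gamma_i|r_j^i
 \qquad\text{for every }\sum_i\gamma_iz^i\in K[z].\label{eq:generic}
\end{gather}

Let $\|\cdot\|_j$ be the Gauss norm on $K[x,y]$ in the coordinates
$(z_j,z_{j+1})$ with radii $(r_j,r_{j+1})$. Write
$\rd z_j\wedge\rd z_{j+1}=J_j\,\rd x\wedge\rd y$ with $J_j\in K^*$, and set
\begin{gather*}
 V_j:=\frac{r_jr_{j+1}}{|J_j|},
\end{gather*}
the volume of the corresponding bidisk. Since
$V_{j+m}=V_j/|\Jac f|\ge V_j$, we can fix $n$ such that
\begin{gather}
 V_j\ge V_n\quad\text{for every }j\ge n.\label{eq:volume}
\end{gather}

{\bfseries (b)} We claim that
\begin{gather}
 \|z_j\|_n\le r_j\quad\text{for every }j\ge n.\label{eq:trapping}
\end{gather}
Otherwise let $j$ be the least index for which this fails, so $j\ge n+2$. Let
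$\Omega$ be the completed residue field of $\xi_{j-1}$, and let
$\zeta_i\in\Omega$ be the value of $z_i$ at $\xi_{j-1}$. Then
$|\zeta_i|\le r_i$ for every $i$. Embed $K[x,y]$ in $\Omega[\tau_0,\tau_1]$ by
\begin{gather*}
 z_n=\zeta_n+\tau_0,\qquad z_{n+1}=\zeta_{n+1}+\tau_1.
\end{gather*}
Each $\delta_i:=z_i-\zeta_i$ is then a polynomial in $(\tau_0,\tau_1)$ without
constant term. For $0<\rho\le1$, let $|\cdot|_\rho$ be the Gauss norm on
$\Omega[\tau_0,\tau_1]$ with radii $(\rho r_n,\rho r_{n+1})$. It is
multiplicative, continuous and non-decreasing in $\rho$, and $|\cdot|_1$
restricts to $\|\cdot\|_n$ on $K[x,y]$.

By the choice of $j$, we have $|\delta_{j-1}|_1\le r_{j-1}$ and
$|\delta_j|_1>r_j$. Hence there is $\rho\in(0,1)$ such that
\begin{gather}
 |\delta_j|_\rho=r_j\quad\text{and}\quad
 |\delta_{j-1}|_\rho\le\rho r_{j-1}.\label{eq:rho}
\end{gather}

Let us see that $|\cdot|_\rho$ restricts to $\|\cdot\|_{j-1}$ on $K[x,y]$.
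Write a non-zero $Q\in K[x,y]$ as $G(z_{j-1},z_j)$, and expand
\begin{gather*}
 G(\zeta_{j-1},\zeta_j+Z)=\sum_i\gamma_iZ^i\in\Omega[Z].
\end{gather*}
By \eqref{eq:generic} for the index $j-1$, and because the translation by
$\zeta_j$ preserves the Gauss norm of radius $r_j$, we have
$\max_i|\gamma_i|r_j^i=\|Q\|_{j-1}$. Since $\delta_j$ has no constant term,
\begin{gather*}
 |\gamma+\delta_jH|_\rho=\max\{|\gamma|,\ r_j|H|_\rho\}
 \quad\text{for }\gamma\in\Omega,\ H\in\Omega[\tau_0,\tau_1].
\end{gather*}
By induction on the degree, it follows that
\begin{gather*}
 |G(\zeta_{j-1},z_j)|_\rho=\Bigl|\sum_i\gamma_i\delta_j^i\Bigr|_\rho
 =\|Q\|_{j-1}.
\end{gather*}
On the other hand, \eqref{eq:rho} gives
$|G(z_{j-1},z_j)-G(\zeta_{j-1},z_j)|_\rho\le\rho\|Q\|_{j-1}$. Hence
$|Q|_\rho=\|Q\|_{j-1}$, as asserted.

Consequently $\|\cdot\|_{j-1}\le\|\cdot\|_n$, and in particular
\begin{gather*}
 \|z_n\|_{j-1}\le r_n,\qquad\|z_{n+1}\|_{j-1}\le r_{n+1}.
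\end{gather*}
Pass for a moment to a valued extension of $K$ whose value group contains
every $r_i$, and divide each $z_i$ by a constant of absolute value $r_i$. The
automorphism expressing $(z_n,z_{n+1})$ in terms of $(z_{j-1},z_j)$ then has
integral coefficients. The absolute value of its Jacobian is $V_{j-1}/V_n$,
which is $\ge1$ by \eqref{eq:volume}, so the Jacobian is a unit. By
\eqref{eq:inverse}, its inverse is integral, so that $\|z_j\|_n\le r_j$. This
contradicts the choice of $j$, and \eqref{eq:trapping} is proved.

{\bfseries (c)} In the coordinates $(z_n,z_{n+1})$, the map $f$ is the H\'enon
composition $(z_{n+m},z_{n+m+1})$, and \eqref{eq:trapping} gives
\begin{gather}
 \|z_{n+m}\|_n\le r_n,\qquad\|z_{n+m+1}\|_n\le r_{n+1}.\label{eq:selfmap}
\end{gather}
The second inequality implies $|c_{n+1}|r_{n+1}^{d-1}\le1$, and Lemma
\ref{th:radius} gives the reverse inequality. So
\begin{gather}
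 |c_{n+1}|r_{n+1}^{d-1}=1,\label{eq:leading}
\end{gather}
and in particular $r_{n+1}\in|K^*|$. If $r_n\notin|K^*|$, then $m>1$, and
\eqref{eq:selfmap} consists of finitely many inequalities $|\gamma|r_n^e\le1$
with $\gamma\in K$ and $e\in\bZ$. Those with $e\neq0$ are strict, as $|K^*|$
is divisible. So \eqref{eq:selfmap} persists if $r_n$ is replaced, on both
sides, with a nearby element of $|K^*|$.

Now rescale the $z_i$ in an $m$-periodic way, dividing $z_n$ and $z_{n+1}$ by
constants in $K$ of absolute values $r_n$ and $r_{n+1}$. The resulting H\'enon
composition is integral by \eqref{eq:selfmap}, and its leading coefficient is
a unit by \eqref{eq:leading}. Thus it has a good reduction.

\subsection{Proof of (v)$\Rightarrow$(i)}\label{sec:converse}
Since $\htop(f)=\htop(f^{-1})$, it suffices to show $\htop(g)=0$ for a H\'enon
composition $g=(z_m,z_{m+1})$ having a good reduction. Here we do not assume
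\eqref{eq:normal}. We first show that
\begin{gather}
 \sK_g\subset\sB.\label{eq:inside}
\end{gather}

The $z_i$ differ from coordinates satisfying \eqref{eq:normal} by affine
substitutions. So by \eqref{eq:maximum}, there is $C>0$ such that for
$Q\in\{z_1,z_m\}$,
\begin{gather}
 |Q|\le C\max\{1,|z_0|,|z_{m+1}|\}^{1/2}\quad\text{on }\sA^2.
 \label{eq:growth}
\end{gather}
By the good reduction and Lemma \ref{th:free}, $\cO[x,y]$ is free of rank $d$
over $\cO[z_0,z_{m+1}]$, and it contains $Q$. Let
$Z^d+\sum_{i=1}^d\sigma_iZ^{d-i}$ be the characteristic polynomial of $Q$,
where $\sigma_i\in\cO[z_0,z_{m+1}]$. By \eqref{eq:growth}, the degree of
$\sigma_i$ in $(z_0,z_{m+1})$ is at most $i/2$. As its coefficients are
integral, $|\sigma_i|\le\max\{1,|z_0|,|z_{m+1}|\}^{i/2}$. Hence
\eqref{eq:growth} holds with $C=1$.

Set $M:=\max_{\sK_g}\max\{1,|x|,|y|\}$. Since $g(\sK_g)=\sK_g$, the maxima of
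$|z_m|$ and $|z_{m+1}|$ on $\sK_g$ equal those of $|x|$ and $|y|$. So
\eqref{eq:growth} with $C=1$ gives $M\le M^{1/2}$, which proves
\eqref{eq:inside}.

The map $g$ sends the affinoid $\sB$ into itself, and every analytic self-map
of an affinoid has zero topological entropy \cite[Theorem D]{FTX}. By
\eqref{eq:inside}, we conclude that $\htop(g)=0$. \qed

\begin{proof}[Proof of Corollary $\ref{th:unit}$]
If $\htop(f)=0$, then $f$ is conjugate to some $g$ having a good reduction. By
\eqref{eq:inverse}, $g(\sB)=\sB$, and so $\sK_g=\sB$ by \eqref{eq:inside}. The
converse holds by Theorem \ref{th:criterion}, since $\sB$ is connected.
\end{proof}

\section{Proof of Theorem \ref{th:bernoulli}}\label{sec:bernoulli}

Let $\alpha$ be a Borel map from $\sK_f$ to a finite set $\mathcal{A}$, and
consider the stationary process $\alpha_j:=\alpha\circ f^j$ on
$(\sK_f,\mu_f)$. We verify the assumptions of Theorem \ref{th:shields}. Fix
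$\varepsilon\in(0,1)$. In this section, $|\cdot|_2$ is the Euclidean norm.

{\bfseries (a)} Choose compact sets $C_a\subset\alpha^{-1}(a)$,
$a\in\mathcal{A}$, whose union has measure $>1-\varepsilon$. The functions
$|Q|$ separate points. So by compactness there are non-zero
$Q_1,\ldots,Q_N\in K[x,y]$ and $\delta>0$ such that, for
\begin{gather*}
 u:=(|Q_1|,\ldots,|Q_N|):\sA^2\to[0,\infty)^N,
\end{gather*}
the sets $u(C_a)$ are at mutual distances $>2\delta$. Let
$\beta:\bR^N\to\mathcal{A}$ be a Borel map which equals $a$ on the
$\delta$-neighborhood of $u(C_a)$.

{\bfseries (b)} Fix $L\ge2$ and $q\ge1$. Let $\xi$ have the law $\mu_f$, and
let $\xi_0,\ldots,\xi_{q-1}$ be independent, $\xi_l$ having the law
$\mu_{I_l}$ for $I_l:=[lLm,(l+1)Lm-1]$. For $0\le j<qL$, set
\begin{gather*}
 X_j:=u(f^j(\xi)),\qquad Y_j:=u\bigl(f^j(\xi_{\lfloor j/L\rfloor})\bigr).
\end{gather*}
Since $f_*\mu_I=\mu_{I-m}$, the $q$ consecutive blocks of length $L$ in
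$Y=(Y_j)_j$ are independent and identically distributed.

Apply Proposition \ref{th:cut} to the polynomials $Q_i\circ f^j$ and to the
intervals $I_0,\ldots,I_{q-1}$ together with one more interval on each side,
and let the lengths of those two intervals tend to $\infty$. By
\eqref{eq:limit}, we obtain $\bE F(X)\le\bE F(Y)$ for every convex increasing
$F$ on $\bR^{qLN}$. By Theorem \ref{th:strassen}, we can couple $Y$ with $X$,
and hence with $\xi$, so that $\bE[Y\mid X]\ge X$. The coordinates of $X$ are
non-negative, so $\bE\langle X_j,Y_j\rangle\ge\bE|X_j|_2^2$, and therefore
\begin{gather*}
 \bE|Y_j-X_j|_2^2\le\bE|Y_j|_2^2-\bE|X_j|_2^2.
\end{gather*}
Averaging over $j$, we get
\begin{multline}
 \frac{1}{qL}\sum_{j=0}^{qL-1}\bE|Y_j-X_j|_2^2\\
 \le\eta_L:=\frac1L\sum_{j=0}^{L-1}
 \Bigl(\int|u|_2^2\,\rd\mu_{[-jm,(L-j)m-1]}-\int|u|_2^2\,\rd\mu_f\Bigr).
 \label{eq:variance}
\end{multline}
The number $\eta_L$ does not depend on $q$. The measures occurring in it are
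all supported on the compact set $\sB\cup f(\sB)$, so its summands are
uniformly bounded. By \eqref{eq:limit}, they tend to $0$ as
$\min\{j,L-j\}\to\infty$. Hence $\lim_{L\to\infty}\eta_L=0$.

{\bfseries (c)} If $f^j(\xi)\in\bigcup_aC_a$ and $|Y_j-X_j|_2<\delta$, then
$\beta(Y_j)=\alpha_j(\xi)$. By \eqref{eq:variance} and Chebyshev's inequality,
for every sufficiently large $L$ and every $q$,
\begin{gather}
 \frac1{qL}\sum_{j=0}^{qL-1}\operatorname{Prob}
 \bigl(\alpha_j(\xi)\neq\beta(Y_j)\bigr)
 \le\varepsilon+\frac{\eta_L}{\delta^2}\le2\varepsilon.\label{eq:hamming}
\end{gather}
So the law of $(\alpha_j)_{0\le j<qL}$ is within $\bar d$-distance
$2\varepsilon$ of the $q$-fold product of the law of
$(\beta(Y_j))_{0\le j<L}$. By the case $q=1$, used independently in each
block, this product is within $2\varepsilon$ of the $q$-fold product of the
law of $(\alpha_j)_{0\le j<L}$. Hence $(\alpha_j)$ is almost block
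independent.

It is also ergodic. Indeed, fix a word of length $\ell$. By the law of large
numbers, its frequency in $(\beta(Y_j))_{0\le j<qL}$ converges in mean to a
constant as $q\to\infty$. By \eqref{eq:hamming}, its limit frequency in
$(\alpha_j)_{j\ge0}$ is then within $2\ell\varepsilon$ of a constant in
$L^1(\mu_f)$. As $\varepsilon$ is arbitrary, this limit frequency is almost
surely constant.

Now Theorem \ref{th:shields} gives the first assertion. Any two Borel sets are
measurable with respect to one finite partition, so $\mu_f$ is mixing. If the
Radon measure $\mu_f$ is not a Dirac measure, then some Borel set has measure
in $(0,1)$. It generates a non-trivial Bernoulli factor, whose entropy is
positive. \qed

\section{Proof of Theorem \ref{th:gap}}\label{sec:gap}

A composition of H\'enon maps having good reductions has a good reduction. So
by Subsection \ref{sec:converse}, (A) and (B) exclude each other. We show that
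one of them holds.

{\bfseries (a)} We change the normalization, keeping $P_n$ monic and
$P_n(0)=0$. Let $R_n$ be the largest absolute value of a root of $P_n$. The
equations
\begin{gather}
 t_n=\max\bigl\{R_n,\ (|a_n|t_{n-1})^{1/d_n},\ (|b_n|t_{n+1})^{1/d_n}\bigr\}
 \label{eq:radii}
\end{gather}
have a unique positive $m$-periodic solution, because in the variables
$\log t_n$ the right hand side is $(1/2)$-Lipschitz for the supremum norm.
Selecting for each $n$ a term which attains the maximum, we see that
$(\log t_n)_n$ solves an invertible linear system with rational coefficients
and with constant terms in $\log|K^*|$. So $t_n\in|K^*|$. After dividing $z_n$
by a constant of absolute value $t_n$, we have
\begin{gather}
 \max\{R_n,|a_n|,|b_n|\}=1\quad\text{for every }n.\label{eq:minimal}
\end{gather}
In particular $P_n$, $a_n$, $b_n$ are integral, so \eqref{eq:maximum} and
\eqref{eq:filled} remain valid.

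If $|b_n|=1$ for every $n$, then (A) holds for $f$, and if $|a_n|=1$ for every
$n$, then (A) holds for $f^{-1}$. Suppose that neither is the case. Choose
$i\le j$ such that $|a_i|<1$ and $|b_j|<1$, with $j-i$ minimal. Then $j-i<m$,
$|a_n|=1$ for $i<n\le j$, and $|b_n|=1$ for $i\le n<j$. The reduced equations
\begin{gather}
 \tilde E_i=\cdots=\tilde E_j=0\label{eq:reduced}
\end{gather}
involve only $Z_i,\ldots,Z_j$. Their solution set $S\subset k^{j-i+1}$ is
finite by Lemma \ref{th:free}, and does not grow when $k$ is extended.

{\bfseries (b)} We claim that $\#S\ge2$. If $i=j$, then $R_i=1$ by
\eqref{eq:minimal}, so $\tilde P_i$ has the root $0$ and a non-zero root. This
covers the case $m=1$.

Suppose that $i<j$, so that $d\neq0$ in $k$. Put $\beta_n:=\tilde b_n$ for
$i\le n<j$ and $\beta_j:=1$, and define $H_n\in k[w]$ by $H_{i-1}:=0$,
$H_i:=w$, and
\begin{gather*}
 H_{n+1}:=\beta_n^{-1}\bigl(\tilde P_n(H_n)-\tilde a_nH_{n-1}\bigr)
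 \qquad(i\le n\le j).
\end{gather*}
Then $S$ is in bijection with the set of roots of $H_{j+1}$, and
$H_{j+1}(0)=0$. So it suffices to show that $H_{j+1}$ is not a monomial.

Set $e_n:=\deg H_n=d_i\cdots d_{n-1}$ for $n>i$. For $i+2\le n\le j+1$, we can
write
\begin{gather*}
 H_n=U_n(H_{i+1})+W_n,\qquad U_n,W_n\in k[w],\quad
 \deg W_n=e_n-e_{i+2}+1.
\end{gather*}
Indeed, take $W_{i+1}:=0$, $W_{i+2}:=-\beta_{i+1}^{-1}\tilde a_{i+1}w$, and
\begin{gather*}
 W_{n+1}:=\beta_n^{-1}\bigl(\tilde P_n(H_n)-\tilde P_n(H_n-W_n)
 -\tilde a_nW_{n-1}\bigr)\qquad(i+2\le n\le j);
\end{gather*}
since $d_n\neq0$ in $k$, the degree of $W_{n+1}$ is $(d_n-1)e_n+\deg W_n$.

Write $e:=e_{i+1}$ and $D:=e_{j+1}$, so that $\deg U_{j+1}=D/e\neq0$ in $k$.
If $H_{i+1}$ is not a monomial, let $l\in(0,e)$ be the second largest exponent
occurring in it. Then $w^{D-e+l}$ occurs in $U_{j+1}(H_{i+1})$, and
$D-e+l>\deg W_{j+1}$, so it occurs in $H_{j+1}$. If $H_{i+1}$ is a monomial,
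then $U_{j+1}(H_{i+1})\in k[w^e]$ while $\deg W_{j+1}\equiv1\bmod e$, so the
leading monomial of $W_{j+1}$ occurs in $H_{j+1}$. In both cases $H_{j+1}$ has
a term of degree $<D$, and the claim holds.

{\bfseries (c)} At every point where $|z_n|\le1$ for $i-1\le n\le j+1$, the
reduction of $(z_i,\ldots,z_j)$ solves \eqref{eq:reduced}, and so is an
element of $S$. It is a locally constant function of such a point, since each
of its values is singled out by strict inequalities. Recording it along orbits
gives a continuous map $\sK_f\to S^{\bZ}$ which intertwines $f$ with the
shift. Let us see that this map is surjective.

Given $(\sigma_l)\in S^{\bZ}$, prescribe the value $\sigma_l$ on the interval
$[i+lm,j+lm]$ for each $l$; these intervals are disjoint. In each gap between
two of them, the equations $\tilde E_n=0$ can be solved in $k$ with the given
boundary values, by Lemma \ref{th:free}. We obtain a solution in $k^{\bZ}$ of
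all the equations $\tilde E_n=0$. Fix $N\ge1$ and lift its coordinates with
indices $\pm N$ to $\cO$. With these boundary values, the equations $E_n=0$,
$|n|<N$, define a finite free $\cO$-algebra, by Lemma \ref{th:free} again. By
flatness, and since $K$ is algebraically closed, each of its $k$-points lifts
to an $\cO$-point. Hence the set of points of $\sB_N$ which have the reduction
$\sigma_l$ on every interval $[i+lm,j+lm]$ contained in $(-N,N)$ is non-empty.
These sets are compact and decrease with $N$. By \eqref{eq:filled}, a point in
their intersection lies in $\sK_f$ and is mapped to $(\sigma_l)$.

Since $\#S\ge2$, (B) follows. \qed

\begin{proof}[Proof of Corollary $\ref{th:single}$]
Here $m=1$, $P_n=p$, $a_n=a$, and $b_n=1$. The solution of \eqref{eq:radii} is
given by $t^{d-1}=\max\{R^{d-1},|a|,1\}$, where $R$ is the largest absolute
value of a root of $p$. After the rescaling, the coefficients $a_n$ and $b_n$
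have the absolute values $|a|/t^{d-1}$ and $1/t^{d-1}$. So the above proof
gives (A) if $R^{d-1}\le\max\{1,|a|\}$, and (B) otherwise.

Let $(\omega,\omega)$ be a fixed point of $(A+By-x^2,x)$. Then this map is
conjugate to $(y,y^2-\gamma y+Bx)$, where $\gamma:=2\omega$ satisfies
$\gamma^2-2(B-1)\gamma=4A$. Hence $|\gamma|>\max\{1,|B|\}$ if and only if
$|4A|>\max\{1,|B|^2\}$. The upper bound $\log2$ for the entropy is given by
\cite[Theorem A]{FTX}.
\end{proof}

\end{document}
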